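# The F. and M. Riesz theorem without integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berhanu and Hounie asked which complex vector fields have the F. and M. Riesz property, and proved that locally integrable ones do. We prove that every smooth planar vector field has it. In all dimensions we prove it for every smooth system whose Lie brackets generate a finitely generated module. This includes all systems satisfying Hörmander's condition and all abstract CR manifolds of finite type. For arbitrary smooth systems we prove that boundary measures of solutions of polynomial growth vanish on sets of less than full packing dimension. No first integrals are assumed to exist.

## 1. Introduction

Let $M$ be a smooth manifold of dimension $n+1$, let $t$ be a smooth real function with $dt\ne0$, and put $\Sigma=\{t=0\}$. A *system* is a finite family of smooth complex vector fields $L_k$ on $M$. We always assume that $\Sigma$ is noncharacteristic: at each point of $\Sigma$, some $L_kt\neq0$.

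A *tempered solution* is a function $u\in L^1_{\rm loc}(\{t>0\})$ such that $L_ku=0$ for all $k$ and, for some $N$, $t^Nu$ is locally integrable up to $\Sigma$. It has a distributional boundary value $bu$ (§2). The *F. and M. Riesz property* says that whenever $bu$ is a measure, it is absolutely continuous. The classical theorem is the case $L=\bar\partial$.

### Previous results

Brummelhuis [Br] proved that a measure $\mu$ is absolutely continuous if $WF(\mu)\cap-WF(\mu)=\emptyset$. This gives the property for planar fields satisfying a finite-order nondegeneracy condition at the boundary; see also [BH1, Theorem 2.1].

Berhanu and Hounie [BH1] asked which vector fields have the property. They proved it for planar fields that are *locally integrable*, meaning that they have a full set of first integrals. They refined this in [BH2] and treated locally integrable systems in higher dimensions in [BH3]. Chirka and Rea [CR] treated CR functions on embedded manifolds.

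Local integrability can fail, both for planar fields and for strictly pseudoconvex CR structures [N]. To my knowledge, the property was known without integrability only under hypotheses that confine $WF(bu)$ so that Brummelhuis's criterion applies. In general there is no such confinement (§9).

### New results

**Theorem A.** *Every smooth complex vector field in two variables has the F. and M. Riesz property. More generally, so does every system that spans a subbundle of $\mathbb CTM$ of corank one.*

Let $\mathcal F_p$ be the module, over germs of smooth real functions at $p$, generated by the fields $\operatorname{Re}L_k$, $\operatorname{Im}L_k$ and all their iterated brackets.

**Theorem B.** *In any dimension, if $\mathcal F_p$ is finitely generated at $p\in\Sigma$, then the system has the F. and M. Riesz property near $p$.*

The hypothesis holds if the brackets span $T_pM$. Thus Theorem B covers CR manifolds of finite type and arbitrary codimension, embeddable or not. It also holds if the brackets span a distribution of constant rank. The system need not be involutive.

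**Theorem C.** *Let $u$ be a solution of an arbitrary system, in any dimension, with $|u|\le Ct^{-N}$. If $bu$ is a measure, then $|bu|$ vanishes on every Borel subset of $\Sigma$ of packing dimension less than $n$.*

Theorem A answers the question of [BH1] completely for smooth planar fields at noncharacteristic boundaries. I do not prove absolute continuity for all nonintegrable systems in dimension at least three. For those outside Theorems A and B, I obtain only Theorem C and the fact that the singular part is carried by the points where $\mathcal F_p$ is not finitely generated.

### Method

At scale $\rho$, a smooth field is analytic up to an error $O(\rho^\infty)$. This precision allows complex analysis at rescaled frequencies of size $\log(1/\rho)$. It shows that $bu$ has one-sided spectrum at each scale, although the side may change with the point and the scale. We combine the scales into one singular integral.

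We then use a weak $(1,1)$ estimate together with the near-positivity of a singular measure on suitable sets. This last idea is due to De Philippis and Rindler [DR]. Their theorem and its Carnot-group versions [DMMPR, DGMV] concern measures subject to a differential constraint, which a boundary value need not satisfy.

## 2. Traces, lifting and slicing

All arguments are local. Choose a noncharacteristic field $L$ of the system, divide it by $Lt$, and straighten its real part. Then
$$L=\partial_t+i\,b(x,t)\cdot\partial_x,\qquad b\text{ real}.$$
Put $P\psi=\partial_t\psi+i\operatorname{div}_x(b\psi)$, so that $\frac d{dt}\langle u,\psi\rangle=\langle u,P\psi\rangle$ for $t>0$. Take $t_1>0$ small, and a cutoff $\eta(t)$ equal to $1$ on $[0,t_1/2]$ and to $0$ for $t\ge t_1$. For $0<t_0\le t_1/2$,
$$\langle u(\cdot,t_0),\phi\rangle=-\iint_{t>t_0}u\;P\Big(\eta\sum_{k=0}^N\frac{(t_0-t)^k}{k!}P^k\phi\Big)\,dx\,dt.\tag{1}$$
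Applying $P$ to the sum gives $(t_0-t)^NP^{N+1}\phi/N!$. Hence $u(\cdot,t)$ extends continuously to $t=0$ as a bounded family of distributions of order $N+1$. By the equation, the family is weakly $C^1$. We set $bu=u(\cdot,0)$.

Suppose the system is lifted under a submersion $\pi$. Then $u\circ\pi$ is a tempered solution of the lifted system. In product coordinates its boundary value is $bu\otimes dz$. So it suffices to prove absolute continuity after lifting.

**Lemma 1.** *Suppose that, in coordinates $(x,z,t)$, no $L_k$ has a $\partial_z$ component. If the restriction of the system to each slice $z=\mathrm{const}$ has the F. and M. Riesz property, then so does the system.*

*Proof.* Work in a product box. By Fubini's theorem and a countable dense family of test functions, almost every slice $u_z$ is a tempered solution. By (1),
$$\langle bu,\phi\otimes\psi\rangle=\int\langle bu_z,\phi\rangle\psi(z)\,dz,$$
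and $z\mapsto\langle bu_z,\phi\rangle$ is integrable.

Suppose $bu$ is a measure. Let $h$ be the density of the absolutely continuous part of the $z$-marginal of $|bu|$. For almost every $z$ we have $|\langle bu_z,\phi\rangle|\le h(z)\sup|\phi|$ for all $\phi$ in a countable dense family. Thus $bu_z$ is a measure of mass at most $h(z)$, and $bu=\int bu_z\,dz$. Almost every $bu_z$ is absolutely continuous, hence so is $bu$. ∎

## 3. A criterion for absolute continuity

### Geometry

Let $\delta_\rho$ be diagonal dilations of $\mathbb R^d$ with weights in $\{1,\dots,s\}$, and let $Q$ be the sum of the weights. A *patch* is a bounded open set $U\subset\mathbb R^d$ with a map $\Theta$ into $\mathbb R^d$, smooth near $\bar U\times\bar U$, such that:

- $\Theta(x,y)=-\Theta(y,x)$;
- $\Theta(x,\cdot)$ is a diffeomorphism from a neighborhood of $\bar U$ onto its image, with inverse $E_x$;
- $\delta_{1/\rho}\Theta(E_x\delta_\rho a,E_x\delta_\rho a')$ extends smoothly in $(x,\rho,a,a')$ to $\rho=0$.

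Fix $A\geq1$, and put
$$\lambda_j=Aj,\qquad a_j=\delta_{2^j}\Theta,\qquad \theta_j=\lambda_ja_j,\qquad V_j=\lambda_j^{-d}2^{-jQ}.$$
Let $B_j(x)=\{y:|\theta_j(x,y)|<1\}$. Below, centers lie in a fixed compact subset of $U$ and all levels $j$ are large.

We have $|B_j(x)|\asymp V_j$ and $2|\theta_j|\le|\theta_{j+1}|\le2^{s+1}|\theta_j|$. The third axiom gives
$$|\theta_j(x',y)-\theta_j(x,y)|\le C|\theta_j(x,x')|\tag{2}$$
as long as $a_j(x,x')$ and $a_j(x,y)$ stay bounded. Consequently there is an integer $c_0$ such that $B_j(x')\subset B_{j-c_0}(x)$ whenever $B_j(x')$ meets $B_j(x)$. In particular, the Vitali covering lemma applies to these balls.

### One-sided measures

Fix the following data:

- a real cutoff $\chi\in C_c^\infty(\{|a|<1\})$ equal to $1$ for $|a|\le\frac12$;
- an annulus $\mathcal R=\{r\le|\xi|\le2^{s+2}r\}$;
- a real function $m\in C^\infty(\mathbb R^d\setminus0)$ with $m(\xi)+m(-\xi)=1$;
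- a real cutoff $\omega\in C_c^\infty(U)$ equal to $1$ near a compact set $U_0$.

Let $\mu$ be a finite measure on $U$, regarded as a generalized function. Let $\mu_{x,j}$ be its pull-back under the chart $a\mapsto E_x\delta_{2^{-j}}a$. Writing $w^2=\sum w_k^2$, define the entire function
$$G_{x,j}(w)=\langle\mu_{x,j},\chi(a)e^{-\lambda_j(w-a)^2}\rangle.$$

We call $\mu$ *one-sided at level $j$* if there is a function $\alpha_j:U\to[0,1]$ such that
$$|G_{x,j}(\pm i\xi)|\le2^{-j}e^{\lambda_j|\xi|^2}\qquad(x\in\operatorname{supp}\omega,\ \xi\in\mathcal R\cap\operatorname{supp}m).\tag{3}$$
Here the plus sign is required wherever $\alpha_j(x)\ne0$, and the minus sign wherever $\alpha_j(x)\neq1$. We also require a fixed bound on the $C^4$ norm of $\alpha_j$ in these charts, on $|a|\le1$.

**Proposition 2.** *There are $C$ and $j_0$, depending only on the fixed data, with the following property. Let $j_0\le j<J$, and let $\mu$ be one-sided at levels $j,\dots,J-1$. Suppose $\zeta\mu=\nu+\sigma$, where $\zeta$ is a smooth function, $\nu$ is a positive measure, and both are supported in $U_0$. If*
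$$\big|\{x:\operatorname{dist}(x,\operatorname{supp}\nu)\le2^{-J/2}\}\big|\le2^{-(Q+1)j},\tag{4}$$
*then*
$$\|\nu\|\le C\|\sigma\|+C_\zeta(1+\|\mu\|)/j.$$

*Proof.* **Step 1: kernels.** We identify kernels with their integral operators. For a Schwartz function $\phi$, put
$$K_k[\phi]=V_k^{-1}\phi(\theta_k)\chi(a_k),\qquad P_k=V_k^{-1}(1+|\theta_k|)^{-Q-d-5}.$$
The kernel $P_k$ is symmetric, and $\int_U(1+|\theta_k|)P_k\,dy\le C$.

Write $\check g(\theta)=\pi^{-d}\int e^{2i\xi\cdot\theta}g(\xi)\,d\xi$. Choose $g$ smooth, real and even, equal to $1$ for $|\xi|\le r$ and to $0$ for $|\xi|\ge2r$. Let $D_k=(1+1/k)\delta_2$, so that $\theta_{k+1}=D_k\theta_k$. The functions
$$g_k=m\,(g\circ D_k^{-1}-g)$$
are supported in $\mathcal R\cap\operatorname{supp}m$ and bounded in $C^\infty$. Define
$$S_k=\omega(x)K_k[\check g],\qquad T_k=\omega(x)\Big(\alpha_k(x)K_k[\check g_k]+(1-\alpha_k(x))\overline{K_k[\check g_k]}\Big).$$
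Since $m(\xi)+m(-\xi)=1$,
$$S_{k+1}-S_k=2\operatorname{Re}T_k+R_k,\qquad\sup_y\int|R_k(x,y)|\,dx\le Ck^{-2}.\tag{5}$$
Indeed, $R_k=\omega V_{k+1}^{-1}\check g(\theta_{k+1})(\chi(a_{k+1})-\chi(a_k))$ vanishes unless $|\theta_{k+1}|\ge\lambda_{k+1}/2$.

We have $|T_k|\le CP_k$. By (2),
$$|T_k(x,y)-T_k(x',y)|\le C|\theta_k(x,x')|P_k(x,y)\qquad(x'\in B_k(x)).\tag{6}$$
The same holds in the second variable, and for $S_k$. For arbitrary $x'$, it holds with $P_k(x,y)+P_k(x',y)$ on the right.

All moments of $\check g_k$ vanish. Changing variables to $a_k$ and applying Taylor's formula therefore gives
$$\Big|\int T_k(x,y)\,dy\Big|+\Big|\int T_k(x,y)\,dx\Big|\le Ck^{-4}.\tag{7}$$

**Step 2: $T_k\mu$ is small.** Let $\lambda=\lambda_k$, and suppose $\omega(x)\alpha_k(x)\ne0$. Integrate $e^{-\lambda|\xi|^2}G_{x,k}(i\xi)$ against $(1-\Delta_\xi/(4\lambda))g_k$. By (3),
$$\Big|\int K_k[\check g_k]\Big(1+\frac{|\theta_k|^2}\lambda\Big)e^{-|\theta_k|^2/\lambda}\,|\det\partial_y\Theta|\,d\mu(y)\Big|\le C\lambda^d2^{-k}.$$
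Since $|1-(1+h)e^{-h}|\le h^2$ for $h\ge0$, deleting the two middle factors changes the kernel by $O(k^{-2}P_k)$. Freezing the Jacobian at $y=x$ changes it by $O(2^{-k}P_k)$.

The same argument applies to the conjugate kernel where $\alpha_k(x)\ne1$. Commuting $T_k$ with $\zeta$ costs $C_\zeta2^{-k}P_k$. Thus
$$\|T_k(\zeta\mu)\|_1\le C_\zeta k^{-2}(1+\|\mu\|).\tag{8}$$

**Step 3: weak type.** Let $T=\sum_{j\le k<J}T_k$. We claim that, for every measure $\sigma$ supported in $U_0$,
$$|\{|T\sigma|>h\}|\le C\|\sigma\|/h.\tag{9}$$

For $k>l$, the kernel of $T_lT_k^*$ is $\int T_l(x,y)\overline{T_k(z,y)}\,dy$. Subtract $T_l(x,z)$ from the first factor, and use (6), (7) and $|\theta_l|\le2^{l-k}|\theta_k|$. Schur's test gives
$$\|T_lT_k^*\|\le C(2^{l-k}+k^{-4})\le C(1+k-l)^{-4}.$$
The same bound holds for $T_l^*T_k$. By the Cotlar–Stein lemma, $T$ is bounded on $L^2$, uniformly in $j$ and $J$.

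Next, for $y'\in B_l(y)$,
$$\int_{x\notin B_{l-c_0}(y)}|T(x,y)-T(x,y')|\,dx\le C.\tag{10}$$
A term with $k\le l$ contributes $O(2^{k-l})$, by (6). For $k>l$, both $|\theta_k(x,y)|$ and $|\theta_k(x,y')|$ are at least $2^{k-l}$, so the contribution is $O(2^{l-k})$.

We finish as in [NTV]. The kernel of $T$ is continuous, so it suffices to treat finite sums $\sigma=\sum c_q\delta_{y_q}$. Since $U$ is bounded, we may assume $\|\sigma\|/h$ is small. Successively choose levels $l_q$ and disjoint sets $\Omega_q$ with $|\Omega_q|=|c_q|/h$ and
$$B_{l_q+1}(y_q)\setminus\bigcup_{q'<q}\Omega_{q'}\ \subset\ \Omega_q\ \subset\ B_{l_q}(y_q).$$
The balls $B_{l_q+1}(y_q)$ lie in $\bigcup\Omega_q$. By Vitali's lemma, the union of the balls $B_{l_q-c_0}(y_q)$ has measure at most $C\|\sigma\|/h$.

Let $f=h\sum(c_q/|c_q|)1_{\Omega_q}$. Off that union, $T(\sigma-f)$ has $L^1$ norm at most $C\|\sigma\|$, by (10). Also $\|Tf\|_2^2\le Ch\|\sigma\|$. Chebyshev's inequality gives (9).

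**Step 4: positivity.** Because $\nu$ is real, (5) and (8) give
$$S_j\nu=S_J\nu+2\operatorname{Re}(T\sigma)+e,\qquad\|e\|_1\le\frac{C\|\nu\|+C_\zeta(1+\|\mu\|)}j.\tag{11}$$

Fix an integer $q\geq1$. Let $z\in\operatorname{supp}\omega$ and $B=B_{j+q}(z)$. For $x\in B$ and $y\notin B_{j-c_0}(z)$ we have $|\theta_j(x,y)|\ge1$. Together with $V_j/V_k\le2^{(Q+d)(k-j)}$ and (2), this gives
$$\sum_{k}|T_k(x,y)|\le CP_j(z,y).$$
Apply (9) to the part of $\sigma$ in $B_{j-c_0}(z)$. It follows that $|T\sigma(x)|\le C_qP_j|\sigma|(z)$ for all $x\in B$ outside a set of measure $|B|/4$.

Likewise $|e(x)|\le C_qP_j|e|(z)$ outside a set of measure $|B|/4$. Finally, $S_J\nu$ is supported within $C2^{-J}$ of $\operatorname{supp}\nu$. By (4), it vanishes outside a set of measure $|B|/4$ once $j$ is large in terms of $q$.

Choose $x\in B$ outside these three sets. By (11), and by (6) for $S_j$,
$$|S_j\nu(z)|\le C2^{-q}P_j\nu(z)+C_qP_j|\sigma|(z)+C_qP_j|e|(z).$$
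Now $\int S_j(z,y)\,dz\to|\det DE_y(0)|>0$ uniformly for $y\in U_0$. Since $\nu\ge0$, integration in $z$ yields
$$c\|\nu\|\le C2^{-q}\|\nu\|+C_q(\|\sigma\|+\|e\|_1).$$
Choose $q$ large and then $j_0$ large, and absorb the multiples of $\|\nu\|$. ∎

**Corollary 3.** *A measure that is one-sided at all large levels is absolutely continuous in the interior of $U_0$.*

*Proof.* Suppose not, and let $\varepsilon>0$. There is a compact Lebesgue-null set $K$ in the interior of $U_0$, with $|\mu|(K)>0$, on which $d\mu/d|\mu|$ is within $\varepsilon$ of a unimodular constant $c$.

Let $\nu$ be the restriction of $|\mu|$ to $K$. Let $\zeta$ be $\bar c$ times a cutoff equal to $1$ on $K$ and supported very close to $K$. Then $\|\zeta\mu-\nu\|\le2\varepsilon\|\nu\|$. For each $j$, condition (4) holds for large $J$. Letting $j\to\infty$ gives $\|\nu\|\le2C\varepsilon\|\nu\|$, which is false for small $\varepsilon$. ∎

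## 4. A Gaussian estimate

The next lemma is the Baouendi–Treves argument [BT] with error terms. Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$. Write $\|\cdot\|_N$ for the $C^N(\mathbb B)$ norm in $a$, and $\|\cdot\|_{-N}$ for the dual norm on test functions supported in $\mathbb B$.

**Lemma 4.** *Let $L=\partial_\tau+iB(a,\tau)\cdot\partial_a$, for $0\le\tau\le\tau_0\le1$. Let $v(\tau)$ be a weakly $C^1$ family of distributions, and let $Z(a,\tau)$ be smooth and $\mathbb C^d$-valued, with $Z(a,0)=a$. Suppose $\lambda,R\ge1$ and that, for all $\tau$,*
$$|Z-a|\le\tfrac1{20},\qquad|Z_a-I|\le\tfrac1{20}\quad\text{on }\mathbb B,\qquad\|Z\|_{N+1}\le C_0,$$
$$\|B\|_N+\|v\|_{-N}\le R,\qquad\|LZ\|_{N+1}+\|Lv\|_{-N}\le e^{-\lambda}.$$
*Put $S=Z(\mathbb B\times[0,\tau_0])$ and $G(w)=\langle v(0),\chi e^{-\lambda(w-a)^2}\rangle$. Then, for $|w|\le\frac1{10}$,*
$$|G(w)|\le CR^2\lambda^{N+1}\exp\big(\lambda\min\{|\operatorname{Im}w|^2,\,2\operatorname{dist}(w,S)^2\}\big),$$
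*where $C$ depends only on $d,N,C_0,\chi$.*

*Proof.* Put $h=e^{-\lambda(w-Z)^2}$ and $D=\det Z_a$. Differentiating $LZ$ in $a$ gives
$$LD+iD\operatorname{div}B=\operatorname{tr}\big(\operatorname{adj}(Z_a)(LZ)_a\big).$$
Hence
$$\frac d{d\tau}\langle v,\chi hD\rangle=\langle Lv,\chi hD\rangle+\Big\langle v,\ hD\,L\chi+\chi h\Big(2\lambda D\,(w-Z)\cdot LZ+\operatorname{tr}\big(\operatorname{adj}(Z_a)(LZ)_a\big)\Big)\Big\rangle.$$
Everywhere $|\operatorname{Im}(w-Z)|\le\frac3{20}$, so $|h|\le e^\lambda$. On the support of $L\chi$ we have $|\operatorname{Re}(w-Z)|\ge\frac7{20}$, so $|h|\le1$ there. The derivative is therefore $O(R^2\lambda^{N+1})$. Thus, for every $\tau$,
$$|G(w)|\le CR^2\lambda^{N+1}\big(1+\sup_a|h(a,\tau)|\big).$$

Taking $\tau=0$ gives the first bound. For the second, choose $(a_0,\tau)$ with $|w-Z(a_0,\tau)|=\operatorname{dist}(w,S)=:\Delta$. Then $w-Z(a,\tau)=a_0-a+e$, where $|e|\le\Delta+|a-a_0|/20$. If $|a-a_0|\ge4\Delta$, then $\operatorname{Re}(w-Z)^2\ge0$. Otherwise $\operatorname{Re}(w-Z)^2\ge-|e|^2\ge-2\Delta^2$. ∎

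When applying this lemma, we take its index $N$ to be at least the order of the family $u(\cdot,t)$.

## 5. Proof of Theorem A

Let $L=\partial_t+ib(x,t)\partial_x$ in the plane, and suppose $\mu=bu$ is a measure. Put $r=1/400$. Choose $t_1$ so small that
$$\beta:=t_1(1+\sup|b_x|)\le r/8.$$
Let $F=\{x:b(x,t)=0\text{ for }0\le t\le t_1\}$.

**On $F$.** We argue as in [BH1, Lemma 3.3]. Let $K\subset F$ be compact and null. Choose cutoffs $\phi_\varepsilon$ equal to $1$ on $K$, supported in its $\varepsilon$-neighborhood $K_\varepsilon$, with $k$-th derivatives $O(\varepsilon^{-k})$.

On $K_\varepsilon\times[0,t_1]$ we have $|\partial_t^l\partial_x^kb|\le C_{kl}\varepsilon^{1-k}$. By induction, each $P^k\phi_\varepsilon$ is bounded uniformly in $\varepsilon$. Then (1) gives
$$|\langle\mu,\phi_\varepsilon\rangle|\le C\iint_{K_\varepsilon\times(0,t_1)}t^N|u|\longrightarrow0.$$
So $\mu(K)=0$ for every such $K$, and the restriction of $\mu$ to $F$ is absolutely continuous.

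**Off $F$.** Let $U$ be an interval whose closure misses $F$. Use the patch $\Theta(x,y)=y-x$, with $s=1$ and $m=1_{\{\xi>0\}}$. Then $\mathcal R=\{r\le|\xi|\le\frac1{50}\}$.

Put $\Phi(x,t)=\int_0^tb(x,t')\,dt'$ and $\rho=2^{-j}$. The function $\max_{t\le t_1}|\Phi(\cdot,t)|$ has a positive lower bound near $\bar U$. So for large $j$, each grid point $x_*\in\rho\mathbb Z$ near $\bar U$ has a first time $t_*\le t_1$ at which $|\Phi(x_*,t_*)|=\rho/50$. Give $x_*$ the sign of $-\Phi(x_*,t_*)$.

Fix $x$ with $|x-x_*|\le\rho$. In the chart $a\mapsto x+\rho a$, the coefficient of the field is $B(a,t)=\rho^{-1}b(x+\rho a,t)$. Let $\tilde B$ be its Taylor polynomial in $a$ of large degree $\ell$. Then $\|B-\tilde B\|_{N+1}=O(\rho^\ell)$. For small $\rho$,
$$|\tilde B(a,t)-B(0,t)|\le3(1+\sup|b_x|)\qquad(a\in\mathbb C,\ |a|\le3).$$

For $t\le t_*$ and complex $|a|\le2$, solve $z'(t')=i\tilde B(z(t'),t')$ backwards from $z(t)=a$, and set $Z(a,t)=z(0)$. Since $|\Phi(x,t)-\Phi(x_*,t)|\le\beta\rho$, the trajectory stays in $|z|<3$, and
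$$|Z(a,t)-a+i\Phi(x_*,t)/\rho|\le4\beta.\tag{12}$$
The function $Z$ is holomorphic in $a$ and is annihilated by $\partial_t+i\tilde B\partial_a$.

By Cauchy's estimates, Lemma 4 applies on $[0,t_*]$ to the rescaled solution, with $\lambda=Aj$, provided $\ell$ is large in terms of $A$ and $j$ is large. We can take $R=2^{N_1j}$, with $N_1$ independent of $A$ and $\ell$.

If $\xi\in\mathcal R$ has the sign of $x_*$, then (12) and the intermediate value theorem give $\operatorname{dist}(i\xi,S)\le4\beta$. Therefore
$$e^{-\lambda\xi^2}|G_{x,j}(i\xi)|\le C2^{2N_1j}\lambda^{N+1}e^{-\lambda r^2/2}\le2^{-j},$$
once $A$ has been fixed large enough and $j$ is large.

Take a smooth partition of unity at scale $\rho$, subordinate to the intervals $(x_*-\rho,x_*+\rho)$. Let $\alpha_j$ be the sum of the terms belonging to positive grid points. Then (3) holds, and Corollary 3 shows that $\mu$ is absolutely continuous off $F$. This proves the planar statement.

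**Corank one.** Write the bundle as the kernel of a complex one-form $\varpi$. Since $\Sigma$ is noncharacteristic, there are coordinates $(x,z,t)$ with $x\in\mathbb R$ and $\varpi(\partial_x)\ne0$. The field
$$\partial_t-\frac{\varpi(\partial_t)}{\varpi(\partial_x)}\,\partial_x$$
belongs to the bundle. Apply Lemma 1 and the planar statement to it. ∎

## 6. The nilpotent model

Let $\mathfrak g$ be the free nilpotent Lie algebra of step $s\ge2$ on generators $e_1,e_2$. Choose a basis of iterated brackets $e_I$, weighted by their length $|I|$. The basis elements other than $e_1$ span the ideal $\mathfrak h$ generated by $e_2$.

Let $\mathbb G$ and $\mathbb H$ be the corresponding groups. In exponential coordinates, $\mathbb H=\mathbb R^d$ and its complexification is $\mathbb C^d$.

Write elements of $\mathbb G$ as $a\exp(\tau e_1)$, with $a\in\mathbb H$. The left-invariant field $e_1+ie_2$ becomes
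$$L^0=\partial_\tau+iY_\tau,\qquad Y_\tau=e^{\tau\operatorname{ad}e_1}e_2\in\mathfrak h,$$
where $Y_\tau$ acts as a left-invariant field on $\mathbb H$.

Let $\gamma(\tau)$ be the polynomial curve in the complexified group with $\gamma'\gamma^{-1}=-iY_\tau$ and $\gamma(0)=0$. The group product $Z^0(a,\tau)=a\gamma(\tau)$ satisfies $L^0Z^0=0$. Fix $\tau_0\in(0,1]$ so that $|Z^0-a|$ and $|Z^0_a-I|$ are at most $\frac1{40}$ on $\mathbb B\times[0,\tau_0]$. Let $S^0$ be the image of this set under $Z^0$.

Call a holomorphic map $f$ from the unit disc to $\mathbb C^d$, smooth up to the boundary, *admissible* if:

- $|f|\le\frac1{20}$ and $f(1)=0$;
- its boundary values lie in $S^0$;
- it is real on an arc around $1$.

For such a disc, $v=if'(1)$ is real and $f(1-h)=ihv+O(h^2)$.

**Lemma 5.** *The vectors $v$ of admissible discs span $\mathbb R^d$.*

*Proof.* We use Tumanov's method of varying attached discs [Tu]. Let $\eta$ be any smooth real function on the circle that vanishes near $1$. There is a unique disc with $f(1)=0$ and boundary values $f=a\gamma(\eta)$, where $a$ is $\mathbb H$-valued.

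Indeed, $(a\gamma(\eta))_I=a_I+p_I$. Here $p_I$ is a polynomial in $\eta$ and the coordinates of $a$ of lower weight, and it vanishes when $\eta=0$. By induction on weight, the conditions $\operatorname{Im}f_I=\operatorname{Im}p_I$ and $f_I(1)=0$ determine $f_I$, and then $a_I$. The disc depends polynomially on $\eta$, and it is admissible for small $\eta\ge0$.

Suppose a real covector $\xi$ annihilates every admissible $v$. Each $\eta$ is a difference of two nonnegative functions of the same kind. By polynomial dependence, $\xi\cdot v(\eta)=0$ for all $\eta$.

Vary $\eta$ in a direction $\dot\eta$. The function $F=\dot ff^{-1}$ is holomorphic and vanishes at $1$. On the circle,
$$F=\dot aa^{-1}-i\dot\eta\,\Xi,\qquad\Xi=\operatorname{Ad}(a)Y_\eta.$$
Schwarz's formula gives
$$F(z)=-\frac i\pi\int_0^{2\pi}\frac{e^{i\vartheta}(z-1)}{(e^{i\vartheta}-z)(e^{i\vartheta}-1)}\,\dot\eta\,\Xi\,d\vartheta.$$
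Consequently
$$\dot v=-\frac1\pi\int\frac{\dot\eta\,\Xi}{|e^{i\vartheta}-1|^2}\,d\vartheta,\qquad(\dot aa^{-1})(-1)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\dot\eta\,\Xi}{\sin\vartheta}\,d\vartheta.\tag{13}$$
The first formula shows that $\xi\cdot\Xi=0$. So the polynomial $p(a,\tau)=\xi\cdot\operatorname{Ad}(a)Y_\tau$ vanishes on the set $\mathcal S$ of all pairs $(a(-1),\eta(-1))$.

Let $q(a,\tau)$ be any polynomial vanishing on $\mathcal S$. Fix $\eta$. Let $\psi(\vartheta)$ be the derivative of $q$ at $(a(-1),\eta(-1))$ along the right-invariant field $\Xi(e^{i\vartheta})$. By (13),
$$\dot\eta(-1)\,\partial_\tau q+\frac1\pi\,\mathrm{p.v.}\!\int\frac{\dot\eta\,\psi}{\sin\vartheta}\,d\vartheta=0.$$
Variations supported away from $\pm1$ give $\psi\equiv0$. In particular $\psi(\pi)=0$, which says that $Y_\tau q=0$ at this point. General variations then give $\partial_\tau q=0$ there.

Thus the ideal of polynomials vanishing on $\mathcal S$ is stable under $\partial_\tau$ and $Y_\tau$. The brackets of these fields span every tangent space of $\mathbb G$. So every member of the ideal vanishes to infinite order on $\mathcal S$, and hence is zero.

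In particular $p\equiv0$. Then $\xi$ annihilates $\operatorname{Ad}(\mathbb G)e_2$, which spans $\mathfrak h$. Therefore $\xi=0$. ∎

**Lemma 6.** *There are $r,\varepsilon_0>0$ and a function $m$ as in §3, depending only on the model, with the following property. If $\lambda>0$ and an entire function $G$ satisfies*
$$\lambda^{-1}\log|G(w)|\le\varepsilon_0+\min\{|\operatorname{Im}w|^2,\,2\operatorname{dist}(w,S^0)^2\}\qquad(|w|\le\tfrac1{10}),\tag{14}$$
*then $|G(i\xi)|\le e^{\lambda(|\xi|^2-\varepsilon_0)}$ for $\xi\in\mathcal R\cap\operatorname{supp}m$.*

*Proof.* Choose admissible discs whose vectors $v_1,\dots,v_d$ form a basis. The cone $\Gamma=\{\xi:\xi\cdot v_k\le0\text{ for all }k\}$ meets $-\Gamma$ only at $0$. So we can choose $m$ homogeneous of degree zero and vanishing near $\Gamma\setminus0$.

There is then $c>0$ such that, for each $\xi\in\operatorname{supp}m$, one of the chosen discs $f$ satisfies $\xi\cdot v\ge c|\xi||v|$. For small $\xi$, put $h=\xi\cdot v/|v|^2$ and $w=i\xi-f(1-h)$. Then
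$$|w|^2\le(1-c^2)|\xi|^2+O(|\xi|^3).$$

The subharmonic function $\lambda^{-1}\log|G(f(z)+w)|$ is at most $\varepsilon_0+|w|^2$ on a fixed arc around $1$. On the rest of the circle it is at most $\varepsilon_0+2|w|^2$, and that part has harmonic measure $O(h)$ at $1-h$. Hence
$$\lambda^{-1}\log|G(i\xi)|\le\varepsilon_0+(1-c^2)|\xi|^2+C|\xi|^3.$$
Choose $r$ so that $C|\xi|\le c^2/2$ on $\mathcal R$, and take $\varepsilon_0=c^2r^2/4$. ∎

## 7. Proof of Theorem B

### One field satisfying Hörmander's condition

Write $L=X+iY$ with $Xt=1$ and $Yt=0$. This normalization does not change $\mathcal F_p$. Suppose the brackets of length at most $s$ span $T_pM$.

We use the lifting and approximation theorems of Rothschild and Stein [RS, Theorems 4 and 5], in the following form.

> After lifting $X,Y$ under a submersion, the brackets $X_I$ corresponding to the basis $e_I$ of $\mathfrak g$ form a frame. In the coordinates $g\mapsto\exp(\sum\rho^{|I|}g_IX_I)x$, the fields $\rho X,\rho Y$ depend smoothly on $(x,\rho,g)$ up to $\rho=0$. At $\rho=0$ they are the left-invariant fields $e_1,e_2$.

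The fields $X_I$ with $e_I\in\mathfrak h$ annihilate $t$, so they form a frame on $\Sigma$. Define $E_x(a)=\exp(\sum a_IX_I)x$ for $x\in\Sigma$ and $a\in\mathfrak h$, and put $\Theta(x,y)=E_x^{-1}(y)$.

This defines a patch on $\Sigma$. The first two axioms are immediate. For the third, the fields $\rho^{|I|}X_I$ are smooth up to $\rho=0$ in the rescaled chart. At $\rho=0$, the equation $\exp(\sum c_I\rho^{|I|}X_I)a=a'$ has the nondegenerate solution $c=a^{-1}a'$. The implicit function theorem gives the required smoothness.

Use coordinates in which $X=\partial_t$. In the chart $(a,\tau)\mapsto(E_x\delta_\rho a,\rho\tau)$,
$$\rho L=\partial_\tau+iB\cdot\partial_a,\qquad B(a,\tau)=\rho\,\delta_{1/\rho}\,b^x(\delta_\rho a,\rho\tau),$$
where $b^x$ is smooth in all variables, including $x$. As $\rho\to0$, this field converges smoothly to $L^0$.

Let $\tilde B$ be the Taylor polynomial of $B$ in $a$ of large degree $\ell$. Then $\|B-\tilde B\|_{N+1}=O(\rho^{\ell+2-s})$. The coefficients of $\tilde B$ converge to those of the polynomial field $Y_\tau$.

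Define $Z$ by the complex characteristics of $\tilde B$, as in §5. The characteristics of the model exist for all time. So for small $\rho$, $Z$ is defined for complex $|a|\le2$ and $0\le\tau\le\tau_0$, and it converges uniformly there to $Z^0$.

Take $\rho=2^{-j}$. The rescaled solution satisfies the size bound in Lemma 4 with $R=2^{N_1j}$, where $N_1$ is independent of $A$ and $\ell$. Choose $A$ large in terms of $N_1$ and $\varepsilon_0$, and then $\ell$ large in terms of $A$.

For all large $j$, Lemma 4 shows that $G_{x,j}$ satisfies (14), uniformly in $x$. Lemma 6 gives (3) with $\alpha_j=1$. Corollary 3 completes this case.

### Systems satisfying Hörmander's condition

On $M\times\mathbb C$, consider the single field
$$L=\partial_{\bar z}+W,\qquad W=\sum_{k\ge1}z^{k+1}L_k.$$
It annihilates $u$, regarded as independent of $z$.

For $l\ge1$, the field $(\operatorname{ad}\bar L)^lL$ is tangent to the slices $z=\mathrm{const}$. Because $\bar W$ is divisible by $\bar z^2$, induction shows that this field equals $\partial_z^lW$ modulo $\bar z$. Thus $(\operatorname{ad}\bar L)^{k+1}L$ restricts to $(k+1)!\,L_k$ on $\{z=0\}$.

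Taking conjugates and further brackets, we see that $\operatorname{Re}L,\operatorname{Im}L$ satisfy Hörmander's condition at $(p,0)$, and hence nearby. Also $Lt=\sum z^{k+1}L_kt$ is nonzero at $(p,z)$ for small $z\ne0$. The previous case, applied at such a point, shows that $bu$ is absolutely continuous near $p$.

### Finitely generated modules

We use the exponential construction of [AS]. Choose a minimal generating set $V_1,\dots,V_l$ of $\mathcal F_p$ from among the iterated brackets. By minimality,
$$\sum f_kV_k=0\text{ near }p\quad\Longrightarrow\quad f_k(p)=0\text{ for all }k.\tag{15}$$

The map $\pi(y,w)=\exp(\sum w_kV_k)y$ is a submersion near $(p,0)\in M\times\mathbb R^l$. We have
$$\partial_{w_k}\pi=\int_0^1\Big(\exp\big(h\textstyle\sum w_qV_q\big)_*V_k\Big)(\pi)\,dh.$$
The brackets $[V_q,V_k]$ are smooth combinations of the generators. By the linear differential equation in $h$ that these push-forwards satisfy, they are such combinations too. Thus $\partial_{w_k}\pi=\sum_qc_{kq}(y,w)V_q(\pi)$, with a smooth matrix $c$ equal to the identity at $w=0$.

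Inverting $c$ gives lifts $\tilde V_k$ of the $V_k$ that form a frame on each slice $y=\mathrm{const}$. Write each $\operatorname{Re}L_k$ and $\operatorname{Im}L_k$ as $\sum a_qV_q$, and lift it to $\sum(a_q\circ\pi)\tilde V_q$.

Let $W_k$ be the bracket of these lifts that corresponds to $V_k$. Then $W_k-\tilde V_k=\sum_q f_{kq}\tilde V_q$ projects to zero under $\pi$. Setting $w=0$ and using (15), we get $f_{kq}(p,0)=0$.

So near $(p,0)$, the lifted system is tangent to the slices $y=\mathrm{const}$ and satisfies Hörmander's condition on each of them. It is noncharacteristic for $t\circ\pi$, which can therefore serve as a coordinate on the slices. Lemma 1 and the preceding case prove Theorem B. ∎

## 8. Proof of Theorem C

Keep one field $L=X+iY=\partial_t+ib\cdot\partial_x$, and let $\mu=bu$. A set of packing dimension less than $n$ is covered by countably many compact sets of upper box dimension less than $n$. So it suffices to prove $|\mu|(K)=0$ when $K$ is compact and its $h$-neighborhood has measure $O(h^\kappa)$, for some $\kappa>0$.

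Fix $s\ge2$ with $s\kappa>N+1$, and use the model of step $s$. For large $j$, put
$$\rho=2^{-(Q+1)j},\qquad h=\rho^s,\qquad J=2s(Q+1)j.$$
Then $2^{-J/2}=h$.

**Step 1: transfer to the model.** For $y\in\Sigma$ and small $g\in\mathbb G$, put $\Pi(y,g)=\exp(\sum g_IX_I)y$. Then $t\circ\Pi=\tau$.

By the Campbell–Hausdorff formula, for $g$ and $w\in\mathbb R$ in bounded sets,
$$\Pi\big(y,\delta_\rho(g\exp we_1)\big)=\exp(\rho wX)\,\Pi(y,\delta_\rho g)+O(\rho^{s+1})$$
in $C^\infty$. The same holds for $e_2$ and $Y$.

Differentiate at $w=0$. The difference $L-d\Pi(L^0)$ is $O(\rho^s)$ at $(y,\delta_\rho g)$, and it has no $\partial_t$ component. Since $\partial_y\Pi$ is invertible onto the $x$-directions, $L$ lifts under $\Pi$ to a field
$$L^0+c(y,g)\cdot\partial_y,\qquad c(y,\delta_\rho g)=O(\rho^s).$$

For $x$ near $K$, the function $u_x(z,g)=u(\Pi(x+hz,\delta_\rho g))$ is therefore annihilated by
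$$L^0+\rho\,\tilde c\cdot\partial_z,\qquad\tilde c=\rho^{-s}c(x+\rho^sz,\delta_\rho g).$$
The function $\tilde c$ is smooth up to $\rho=0$, and its Taylor coefficients in $\rho$ are polynomials in $g$.

For every polynomial $q$, the problem $L^0f=q$, $f|_{\tau=0}=0$, has a polynomial solution. Indeed, $L^0$ becomes $\partial_\tau$ under the polynomial automorphism $(a,\tau)\mapsto(Z^0,\tau)$ of $\mathbb C^{d+1}$.

Fix $\beta\in C_c^\infty(\mathbb R^n)$ with $\beta\ge0$ and $\int\beta=1$. For any $\ell$, solving successively in powers of $\rho$ gives a function
$$W=\beta(z)+\sum_{k=1}^\ell\rho^kW_k(x,z,g).$$
It is supported in $z\in\operatorname{supp}\beta$, equals $\beta$ at $\tau=0$, and satisfies
$$L^0W+\rho\operatorname{div}_z(\tilde cW)=O(\rho^{\ell+1})\quad\text{in }C^\infty.$$

Set $v_x(g)=\int u_xW\,dz$. This is the pairing of $u(\cdot,\rho\tau)$ with a test function at scale $h$. By §2 and integration by parts in $z$, on bounded subsets of $\{\tau\ge0\}$ and for small $\rho$,
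$$|v_x|\le\rho^{-N_1},\qquad|L^0v_x|\le C_\ell\rho^{\ell+1-N_1},\tag{16}$$
with $N_1$ independent of $\ell$. The growth hypothesis also gives $|v_x|\le C(\rho\tau)^{-N}$.

**Step 2: the traces.** Let $\pi_a=\Pi(\cdot,\delta_\rho a)$. This is a diffeomorphism within $O(\rho)$ of the identity in $C^1$. For a measure $\nu$ on $\Sigma$, define
$$\nu_x(a)=\int h^{-n}\beta\Big(\frac{\pi_a^{-1}(y)-x}h\Big)\,|\det D\pi_a^{-1}(y)|\,d\nu(y).$$
The kernel is nonnegative, and its integral in $x$ is $1+O(\rho)$. The trace of $v_x$ is $\mu_x$.

Use a fixed ball $U\subset\mathbb H$ as a patch, with $\Theta(a,a')=a^{-1}a'$. Left translations by $\mathbb H$ preserve $L^0$, and dilations preserve it up to a factor. Apply Lemma 4, with $Z=Z^0$, to the translates of $v_x$ dilated by $2^{-k}$, for $j\le k<J$.

These levels are all comparable to $\log(1/\rho)$. By (16), we can choose $A$ and then $\ell$, independently of $j$ and $x$, so that (14) holds at all of them for large $j$. By Lemma 6, the measure $\mu_x\,da$ is one-sided at these levels. This fixes the constant in Proposition 2.

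Fix $\zeta\ge0$, supported in $U_0$, with $\int\zeta=1$. Apply the integration by parts in (1) to $v_x$, using $|v_x|\le C(\rho\tau)^{-N}$ and $|L^0v_x|\le1$. It gives
$$\Big|\int\zeta\mu_x\,da\Big|\le C\rho^{-N}.\tag{17}$$

**Step 3: conclusion.** Suppose $|\mu|(K)>0$, and let $\varepsilon>0$. As in Corollary 3, shrink $K$ and multiply $u$ by a unimodular constant. We can then write $\mu=\nu+\sigma$ on a neighborhood $O$ of $K$, where $\nu\ne0$ is positive, is supported on $K$, and $|\sigma|(O)\le\varepsilon\|\nu\|$.

Let $x$ range over a neighborhood $O'\Subset O$ of $K$. For a suitable constant $C_1$, the $h$-neighborhood of $\operatorname{supp}(\zeta\nu_x)$ lies in
$$\{a\in U:\operatorname{dist}(\pi_a(x),K)\le C_1h\}.$$
Call $x$ *good* if this set has measure at most $\rho$. By Fubini's theorem, the remaining $x$ form a set of measure at most $Ch^\kappa/\rho$.

For good $x$, condition (4) holds, and Proposition 2 gives
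$$\int\zeta\nu_x\le C\int\zeta|\sigma_x|+\frac Cj\Big(1+\int_U|\mu_x|\Big).$$
For the remaining $x$, (17) gives $\int\zeta\nu_x\le\int\zeta|\sigma_x|+C\rho^{-N}$.

Integrating over $O'$, we obtain
$$(1-O(\rho))\|\nu\|\le C\varepsilon\|\nu\|+O(1/j)+O(\rho^{s\kappa-N-1}),$$
with $C$ independent of $\varepsilon$. Choose $\varepsilon<1/C$ and let $j\to\infty$. This is a contradiction. ∎

## 9. The wave front set need not be one-sided

For a locally integrable field, [BH1, Theorem 3.1(i)] confines $WF(bu)$ at $p$ to a half-space. Its hypothesis is that $\operatorname{Re}L$ and $\operatorname{Im}L$ are independent at points approaching $p$ along the inward integral curve of $\operatorname{Re}L$. We show that this fails without integrability.

Let $\beta_k\in C_c^\infty((2^{-k-1},2^{-k}))$, for $k\ge1$, be dilates of one function, with $0\le\beta_k\le1$ and $\beta_k=1$ on an interval $I_k$. Let $\eta_k$ be dilates of one smooth cutoff, equal to $1$ to the left of $I_k$ and to $0$ to its right. Put
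$$\varepsilon_k=2^{-3^k},\qquad\xi_k=(-1)^{k+1}\varepsilon_k^{-2},\qquad\Phi=\sum_k(-1)^k\varepsilon_k\beta_k,$$
$$L_0=\partial_t+i\Phi'\partial_x,\qquad Z=x-i\Phi(t),\qquad u=Z+\sum_k\xi_k^{-2}\eta_ke^{i\xi_kZ}.$$

On $\operatorname{supp}\eta_k$ we have $\xi_k\Phi\le1$. So $u$ is $C^1$, is smooth for $t>0$, and satisfies $|u_x-1|<\frac12$.

The function $L_0u$ vanishes outside the intervals $I_k$. On $I_k$, each derivative of $L_0u/u_x$ is bounded by a power of $1/\varepsilon_k$ times $e^{-1/\varepsilon_k}$. Therefore
$$L=L_0-\frac{L_0u}{u_x}\,\partial_x$$
is smooth across $t=0$, and $Lu=0$. Its real and imaginary parts are independent wherever $\Phi'\ne0$.

However, $bu=x+\sum\xi_k^{-2}e^{i\xi_kx}$. For every test function $\phi$,
$$\widehat{\phi\,bu}(\xi_k)=\xi_k^{-2}\hat\phi(0)+O(|\xi_k|^{-\infty}).$$
The signs of the $\xi_k$ alternate, so $WF(bu)$ contains both directions at every point. Thus the side in (3) really does depend on the scale, and Theorem A cannot be deduced from Brummelhuis's criterion.
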